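\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}
\DeclareMathOperator{\He}{He}

\begin{document}

\title{Plane cubics, Prym forms and the Teichm\"uller curves of the corona locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The corona locus is a recently discovered orbit closure of flat surfaces, attached to the root system $F_4$. It contains infinitely many primitive Teichm\"uller curves in genus $13$.

We classify these curves and determine their Veech groups and Euler characteristics. To this end we show that an explicit formula identifies the corona locus, together with its $\GL$-action, with McMullen's Prym locus in genus three.
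\end{abstract}

\tableofcontents

\section*{Introduction}

Only a handful of constructions give infinitely many primitive Teichm\"uller curves in a fixed genus. These are the Weierstrass curves in genus two \cite{Cal,McM03}, the Prym curves in genus three and four \cite{McM06}, and two further series in genus four \cite{MMW,EMMW}. Each series raises the same two problems: to list its members, and to determine their topology. For genus two see \cite{McM05,Bai}, for the Prym curves in genus three see \cite{LN,Moe,TZ}, and for the Euler characteristics of the gothic curves see \cite{MT}.

A new series has just been found by Lam \cite{Lam}, see also \cite{Con}. It lies in a four-dimensional orbit closure $\cN$ in the stratum $\cQ(1^{12},-1^4)$ of quadratic differentials, the {\em corona locus}. The associated abelian differentials have genus $13$. Lam shows that primitive Teichm\"uller curves are dense in this locus and gives polygons generating an infinite family of them. As far as we know, neither their classification nor a formula for their Euler characteristics was known.

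We solve both problems by showing that $\cN$ is the stratum $\cQ(3,-1^3)$ in disguise. The double covers of the differentials in that stratum form the Prym locus in $\Omega\mathcal M_3(4)$.

To state the result, let $a=(a_1,a_3,a_4,a_6)\in\C^4$ and let $x_1,x_2,x_3$ be the roots of $x^3+a_4x+a_6$. Every point of $\cQ(3,-1^3)$ can be written as
\begin{equation}\label{eq:E}
E_a:\ y^2+a_1xy+a_3y=x^3+a_4x+a_6,\qquad q^E_a=\frac{dx^2}{y\,(2y+a_1x+a_3)^2}.
\end{equation}
On the affine plane $u_1+u_2+u_3=-a_1$ we use the coordinates $u_1,u_2$. With indices modulo three we put
\begin{equation}\label{eq:F}
\begin{aligned}
F&=u_1u_2u_3-x_1u_1-x_2u_2-x_3u_3+a_3,\\
v_i&=u_i(u_{i+2}-u_{i+1})+x_{i+2}-x_{i+1},\\
Q&=v_1v_2v_3+(u_1v_1+u_2v_2+u_3v_3)\,F .
\end{aligned}
\end{equation}
The polynomial $Q$ has degree four. We let
\begin{equation}\label{eq:Y}
Y_a=\{Q=0\}\subset\mathbb P^2,\qquad q^Y_a=-F\,\Bigl(\frac{du_1}{\partial Q/\partial u_2}\Bigr)^2 .
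\end{equation}

\begin{theorem}\label{thm:iso}
The map $(E_a,q_a^E)\mapsto(Y_a,q_a^Y)$ is an isomorphism of orbifolds
$$\Phi:\ \cQ(3,-1^3)\longrightarrow\cN .$$
In period coordinates it is linear with rational coefficients, and it commutes with the action of $\GL$. In particular it preserves Veech groups.
\end{theorem}

Let $W_D(4)$ be the locus of Prym eigenforms of discriminant $D$ in genus three, up to scale, and let $K_D=\Phi(W_D(4))$. We write $D=f^2D_0$ with $D_0$ a fundamental discriminant, and $X_D$ for the Hilbert modular surface of discriminant $D$. Together with the known results on $W_D(4)$, Theorem~\ref{thm:iso} gives the following.

\begin{theorem}\label{thm:class}
The Teichm\"uller curves in the corona locus are the components of the $K_D$, where $D\in\{8,12\}$, or $D\geq17$ and $D\equiv0,1,4\ (8)$. The curve $K_D$ is connected for even $D$ and has two components for odd $D$. Each component is uniformized by the same Fuchsian group as the corresponding component of $W_D(4)$.

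If $D$ is not a square, each component of $K_D$ has orbifold Euler characteristic
$$-\frac52\,\chi(X_D)\quad\text{if $f$ is odd},\qquad -\frac{15}4\,\chi(X_D)\quad\text{if $f$ is even}.$$
It maps bijectively onto the vanishing locus of the theta determinant \eqref{eq:G}, a Hilbert modular form of weight $(1,5)$.
\end{theorem}

The cusps, the orbifold points and the genus of $K_D$ are thus given by the formulas in \cite{LN,TZ}.

Isolated coincidences between Veech groups are well known. For instance, the triangle group $\Delta(6,\infty,\infty)$ belongs both to the regular $12$-gon and to $W_{12}(4)$. Here a whole series is repeated, although the flat surfaces are not related by a covering.

\begin{theorem}\label{thm:twins}
With finitely many exceptions up to the action of $\GL$, every non-arithmetic Prym eigenform in $\Omega\mathcal M_3(4)$ has the same Veech group as a primitive translation surface in $\Omega\mathcal M_{13}(2^{12})$.
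\end{theorem}

The proof of Theorem~\ref{thm:iso} does not compute any period. Both families are parameterized by the complement of the same discriminant in $\C^4$ (Section~\ref{sec:fam}), and they degenerate in the same way along it (Section~\ref{sec:deg}). A count of weights determines the Jacobian determinant of each period map. A second count shows that the two affine structures agree (Section~\ref{sec:proof}). This last step is in the spirit of the theory of Dunkl connections \cite{CHL}, where a flat connection on the complement of a hyperplane arrangement is determined by its residues. All three theorems are proved at the end of Section~\ref{sec:proof}.

\section{Background}\label{sec:back}

\paragraph{Invariant subvarieties.}
Zeros and poles of differentials are not labelled. A quadratic differential $(Y,q)$ has a canonical double cover $(\widehat Y,\omega)$ with $\omega^2=q$. The relative periods of $\omega$ give local coordinates on the stratum, in which $\GL$ acts on real and imaginary parts. The {\em Veech group} is the stabilizer for this action. Closed orbits correspond to Teichm\"uller curves.

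An {\em invariant subvariety} is an orbit closure. By \cite{EMM} it is locally a finite union of linear subspaces defined over $\R$, and every closed invariant set is a finite union of invariant subvarieties. By \cite{Fil} invariant subvarieties are algebraic, and the image of the tangent space in absolute cohomology is a variation of Hodge structures. This image is symplectic \cite{AEM}, and half its dimension is called the {\em rank}.

If an invariant subvariety has dimension four and rank two, its tangent spaces inject into absolute cohomology. Hence:
\begin{itemize}
\item[$(*)$] A proper closed invariant subset of such a subvariety is a finite union of closed orbits, and so has codimension two.
\end{itemize}

\paragraph{The corona locus.}
Let $F$ be a ternary form defining a smooth cubic, let $\He(F)$ be its Hessian, and let $\ell$ be a linear form. We denote the line $\ell=0$ by $\ell$, too. Consider the quartic
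\begin{equation}\label{eq:jac}
Y_{F,\ell}=\{\det(\nabla F,\nabla\He(F),\nabla\ell)=0\}.
\end{equation}
In suitable coordinates, $F$ and $\He(F)$ span the Hesse pencil generated by $x^3+y^3+z^3$ and $xyz$. Its nine base points are the flexes of each smooth member, and its singular members are triangles \cite{AD}. In these coordinates $Y_{F,\ell}=\{\ell\circ\phi=0\}$, where
$$\phi(x,y,z)=\bigl(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\bigr)$$
is the Desboves map. The quotient $F/\ell$ is a meromorphic section of $\mathcal O(2)$. It therefore defines a quadratic differential on $Y_{F,\ell}$, up to scale.

\begin{theorem}[{\cite[Theorem~1.2.1, Corollary~1.2.2, Section~1.4]{Lam}}]\label{thm:lam}
For general $(F,\ell)$ these differentials lie in $\cQ(1^{12},-1^4)$. Their closure $\cN$ is an invariant subvariety of dimension four and rank two, defined over $\Q$ in period coordinates. Primitive Teichm\"uller curves are dense in the corresponding locus in $\Omega\mathcal M_{13}(2^{12})$.
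\end{theorem}

\paragraph{The Prym curves in genus three.}
The closed orbits in $\cQ(3,-1^3)$ are the orbits of Prym eigenforms \cite{McM06}. Lanneau and Nguyen \cite{LN} show that the loci $W_D(4)$ are pairwise disjoint, and non-empty precisely for the discriminants listed in Theorem~\ref{thm:class}. They are connected for even $D$ and have two components for odd $D$.

Suppose that $D$ is not a square. An ideal $\mathfrak a$ of norm two in the order $\mathfrak o_D$ defines a Hilbert modular surface $\mathbb H^2/\mathrm{SL}(\mathfrak a\oplus\mathfrak o_D^\vee)$ of $(1,2)$-polarized abelian surfaces. Represent the polarization by a line bundle with a basis $\theta_0,\theta_1$ of odd theta functions. Let $\vartheta_j(z_1,z_2)$ be the derivative of $\theta_j$ at the origin in the second eigendirection. M\"oller \cite[Sections~1, 3 and~4]{Moe} shows that
\begin{equation}\label{eq:G}
G=\vartheta_0\,\frac{\partial\vartheta_1}{\partial z_2}-\vartheta_1\,\frac{\partial\vartheta_0}{\partial z_2}
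\end{equation}
is a modular form of weight $(1,5)$, and that each component of $W_D(4)$ maps bijectively onto $\{G=0\}$ for some $\mathfrak a$. He deduces that its Euler characteristic is $-\frac52\chi(X_D)$ for odd $f$ and $-\frac{15}4\chi(X_D)$ for even $f$; see also \cite{TZ}. Here, by \cite{Bai},
$$\chi(X_D)=2f^3\zeta_{\Q(\sqrt D)}(-1)\sum_{r|f}\Bigl(\frac{D_0}r\Bigr)\frac{\mu(r)}{r^2}.$$

\section{Two families of plane quartics}\label{sec:fam}

\paragraph{The parameter space.}
We let $\C^*$ act on $\C^4$ with weight $j$ on $a_j$. Let $\Delta_1$ be the discriminant of the Weierstrass equation \eqref{eq:E}, and let $\Delta_2=\prod_{i<j}(x_i-x_j)^2$. Both have weight $12$. We put
$$U=\{a\in\C^4:\ \Delta_1\Delta_2\neq0\}.$$
The double cover of $(E_a,q_a^E)$ is the plane quartic
\begin{equation}\label{eq:C}
C_a:\ z^4+(a_1x+a_3)z^2=x^3+a_4x+a_6,\qquad\omega=\frac{dx}{z(2z^2+a_1x+a_3)} .
\end{equation}
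A simultaneous permutation of the $x_i$ and the $u_i$ preserves $F$ and changes $Q$ and $du_1\wedge du_2$ at most by a sign. Hence $(Y_a,q_a^Y)$ does not depend on the numbering of the roots. If we give $x,y,u_i$ the weights $2,3,1$, then $F$ has weight $3$ and $Q$ has weight $6$. Thus
\begin{equation}\label{eq:weight}
q_a^E\ \text{and}\ q_a^Y\ \text{both have weight}\ -5 .
\end{equation}

Let $\Gamma_a$ be the projective cubic defined by $F$ and let $\ell$ be the line at infinity. They meet transversally, and the three asymptotes are the lines $u_i=0$. The restriction of $F$ to $u_i=0$ is constant if and only if $x_{i+1}=x_{i+2}$. So $\ell$ contains a flex of $\Gamma_a$ if and only if $\Delta_2=0$.

The curves $\Gamma_a$ and $E_a$ are linked by the polynomials
$$R_i(m)=m^4+2a_1m^3+(a_1^2-6x_i)m^2+(4a_3-2a_1x_i)m+(x_{i+1}-x_{i+2})^2 .$$

\begin{lemma}\label{le:R}
On $\Gamma_a$ we have $v_i^2=R_i(u_i)$. If $x_{i+1}\ne x_{i+2}$, then $m=u_i$ identifies the singularities of $\Gamma_a$ with those of the affine curve $\eta^2=R_i(m)$. If $\Delta_2\neq0$, then $m=y/(x-x_i)$ does the same for $E_a$. The forms $du_i/v_i$ and $dx/(2y+a_1x+a_3)$ both correspond to $\pm dm/\eta$.
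\end{lemma}

\begin{proof}
Take $i=1$. For fixed $u_1=m$ the polynomial $F$ is quadratic in $u_2$, with leading coefficient $-m$, derivative $v_1$ and discriminant $R_1(m)$. This identifies the two curves over $m\neq0$. If $x_2\ne x_3$, both are smooth over $m=0$, since there $v_1=x_3-x_2$.

In the equation of $E_a$ we substitute $x=x_1+X$, $y=mX$ and divide by $X$. We obtain
$$X^2-(m^2+a_1m-3x_1)X+(x_1-x_2)(x_1-x_3)-(a_3+a_1x_1)m=0,$$
again with discriminant $R_1(m)$. If $\Delta_2\neq0$, this curve and $E_a$ are both smooth along $X=0$. The claim about the forms follows by taking Poincar\'e residues.
\end{proof}

\begin{lemma}\label{le:cover}
There is a finite map $\sigma:\C^4\to\C^4$, $s\mapsto a$, with the following properties.
\begin{itemize}
\item[i)] It satisfies $\sigma(\lambda s)=\lambda^2\cdot\sigma(s)$ and is invariant under the Weyl group $W(D_4)$.
\item[ii)] It is \'etale over $U$ and ramified along every component of $\sigma^{-1}(\C^4\setminus U)$.
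\end{itemize}
\end{lemma}

\begin{proof}
The conditions $R_1(m)=\prod_{j=1}^4(m-s_j^2)$ and $x_2-x_3=s_1s_2s_3s_4$ define $a_1$, $x_1$, $a_3$, $x_2-x_3$ as a system of basic invariants of $W(D_4)$. We let $\sigma$ be the quotient by $W(D_4)$, followed by the quotient by the permutations of the $x_i$. The first map is ramified exactly where $R_1$ has a multiple root, and the second exactly where $\Delta_2=0$. Now apply Lemma~\ref{le:R}.
\end{proof}

\paragraph{The quartic $Y_a$.}
Take any affine coordinates $\xi,\eta$ with $d\xi\wedge d\eta=du_1\wedge du_2$, and put
$$v=F_\eta\partial_\xi-F_\xi\partial_\eta,\qquad h=F_{\xi\xi}F_{\eta\eta}-F_{\xi\eta}^2 .$$
Then $v(u_i)=v_i$ and $h=a_1^2-2\sum u_i^2$. By Euler's identity the Hessian of the homogenization of $F$ is $\He(F)=6Fh-4D^2F(v,v)$. The derivative of $v$ along $v$ is orthogonal to $v$ with respect to $D^2F$. Hence $v(D^2F(v,v))=D^3F(v,v,v)=6v_1v_2v_3$, and
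\begin{equation}\label{eq:Q}
Q=\tfrac16D^3F(v,v,v)-\tfrac14F\,v(h)=-\tfrac1{24}\,v(\He(F)).
\end{equation}
Therefore $Y_a$ is the quartic \eqref{eq:jac}, and $q_a^Y$ is a multiple of the differential $F/\ell$.

\begin{lemma}\label{le:smooth}
For $a\in U$ the curve $Y_a$ is smooth and $q_a^Y$ lies in $\cQ(1^{12},-1^4)$.
\end{lemma}

\begin{proof}
The cubic $\Gamma_a$ is smooth and $\ell$ contains no flex. We use Hesse coordinates. At a singular point of $Y_a$ we have $\ell\circ d\phi=0$. Since
$$\det d\phi=-8(x^3-y^3)(y^3-z^3)(z^3-x^3),$$
we may assume $x^3=y^3$. There $\phi=(x^3-z^3)(x,-y,0)$ and $\partial_z\phi=-3z^2(x,-y,0)$. If $x\neq0$, one of these vectors is non-zero, so the image of $d\phi$ contains the flex $(x:-y:0)$. If $x=0$, the image is the line $z=0$, which also contains flexes. In both cases $\ell$ contains a flex, a contradiction.

The zeros of $q_a^Y$ are given by $F=v_1v_2v_3=0$. By Lemma~\ref{le:R} each $v_i$ has four distinct zeros on the affine part of $\Gamma_a$. A common zero of two of them would be a singular point. This gives twelve distinct zeros.

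The poles form the ramification divisor of the degree three map $(F:\He(F))$ on $\ell$. It is reduced unless $\ell$ has triple contact with a member of the pencil. This is impossible for a triangle, and for a smooth member it requires a flex on $\ell$.
\end{proof}

\paragraph{A Torelli-type statement.}

\begin{prop}\label{prop:inj}
The family \eqref{eq:E} identifies $\cQ(3,-1^3)$ with $U/\mu_5$. The map $\Phi$ is well defined and injective, it preserves automorphism groups, and its image is dense in $\cN$.
\end{prop}

\begin{proof}
Given $(E,q)\in\cQ(3,-1^3)$, take the zero of $q$ as the origin and choose a function $y$ with divisor $-\mathrm{div}(q)$. This leads to an equation \eqref{eq:E} with $a\in U$. An isomorphism $E_a\to E_{a'}$ that respects the divisors has the form $(x,y)\mapsto(\lambda^2x,\lambda^3y)$, with $a'=\lambda\cdot a$. With \eqref{eq:weight} this proves the first claim.

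Now consider an isomorphism $Y_a\to Y_{a'}$ that respects the divisors. It is induced by a projective transformation, since both curves are canonically embedded. The four poles determine $\ell$. The twelve zeros determine $\Gamma_a$, since no cubic form vanishes on $Y_a$. So the transformation is affine and takes $\Gamma_a$ to $\Gamma_{a'}$.

It permutes the asymptotes, so after renumbering $u_i'=\lambda_iu_i$. The relations $\sum du_i=\sum du'_i=0$ force all $\lambda_i$ to equal some $\lambda$. Comparing coefficients in $F$ and using $\sum x_i=\sum x_i'=0$, we get $a'=\lambda\cdot a$. By \eqref{eq:weight} the isomorphism respects the differentials if and only if $\lambda^5=1$. Thus the two families have the same isomorphisms.

Finally, take a smooth cubic that meets the line at infinity transversally and not in a flex. Scale the equations $u_i$ of its asymptotes so that $\sum u_i$ is constant. A suitable equation of the cubic differs from $u_1u_2u_3$ by a polynomial of degree at most two. The quadratic part of this polynomial vanishes in three directions, so it is zero. Hence the cubic is $\Gamma_a$ for some $a\in U$, and the image of $\Phi$ is dense in $\cN$.
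\end{proof}

\section{Degenerations}\label{sec:deg}

Near a general point of a component of $\C^4\setminus U$ we choose coordinates $(t_1,t_2,t_3,\delta)$ in which the component is $\delta=0$. We say that a family $(S_a,\omega_a)$ of abelian differentials over $U$ {\em degenerates simply} there if the following holds after a base change $\delta=\epsilon^k$.
\begin{itemize}
\item The family extends to a family of nodal curves, and $\omega$ extends to a section of the relative dualizing sheaf.
\item Over $\epsilon=0$ the residues of $\omega$ at the nodes are non-zero, and their ratios do not depend on $t$.
\end{itemize}
For a quadratic differential $(\rho+\dots)\,d\zeta^2/\zeta^2$ we call $\rho$ the {\em $2$-residue}.

\begin{prop}\label{prop:deg}
The families $C_a$ and $\widehat Y_a$ degenerate simply along every component of $\C^4\setminus U$. Along $\Delta_1=0$, the residues on $\widehat Y_a$ are $\pm\frac13$ times the residues on $C_a$.
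\end{prop}

For $\widehat Y_a$ it suffices to extend $Y_a$ to a nodal family in which the sixteen zeros and poles remain distinct smooth points, and in which $q^Y$ generates the square of the dualizing sheaf elsewhere. The double cover is then nodal, and its residues are the square roots of the $2$-residues of $q^Y$. We treat the two types of components in turn.

\begin{proof}[Proof along $\Delta_1=0$]
At a general point with $\Delta_2\ne0$, the polynomial $R_1$ has one double root and two simple roots, as one sees on the cover $\sigma$. By Lemma~\ref{le:R} the curve $\Gamma_a$ has a single node $u^0$, and $E_a$ has a single node $(x_0,y_0)$. They satisfy $u_i^0=y_0/(x_0-x_i)\neq0$. From $2y_0+a_1x_0+a_3=0$ we get $\prod(x_0-x_i)=-y_0^2$, hence
\begin{equation}\label{eq:prod}
u_1^0u_2^0u_3^0=-y_0 .
\end{equation}

Choose $\xi,\eta$ as in \eqref{eq:Q}, depending holomorphically on $a$ and centered at the critical point of $F$ near $u^0$, such that
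$$F=\delta+\kappa\xi\eta+\alpha\xi^3+\gamma\xi^2\eta+\gamma'\xi\eta^2+\beta\eta^3 .$$
The critical value $\delta$ is a local equation of the divisor, since $\partial\delta/\partial a_3=1$. For $\delta=0$ write $u_i=u_i^0+p_i\xi+r_i\eta$. Evaluating the quadratic part of $F$ on the kernel of $du_i$ gives $u_i^0=\kappa p_ir_i$. As $\alpha=p_1p_2p_3$ and $\beta=r_1r_2r_3$, equation \eqref{eq:prod} becomes
\begin{equation}\label{eq:kab}
\kappa^3\alpha\beta=-y_0\neq0 .
\end{equation}

The form $du_1/v_1=d\xi/F_\eta$ has residue $\pm1/\kappa$ at the node. By Lemma~\ref{le:R}, the $2$-residue of $q^E$ is therefore $1/(\kappa^2y_0)$. The quartic $C_a$ acquires the two nodes $(x_0,\pm\sqrt{y_0})$, whose residues are square roots of this number. So $C_a$ degenerates simply.

We turn to $Y_a$. For $\delta=0$ we have $\He(F)=2\kappa^2F-8\kappa^2(\alpha\xi^3+\beta\eta^3)$. Since $\ell$ contains no flex, the forms $\alpha\xi^3+\beta\eta^3$ and $\gamma\xi+\gamma'\eta$ have no common zero in $\mathbb P^1$. The same then holds for
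$$T=\alpha\xi^3-\beta\eta^3\qquad\text{and}\qquad L=\gamma\xi-\gamma'\eta .$$
By \eqref{eq:Q}, for $\delta=0$,
$$\kappa^{-2}Q=\alpha\xi^3(\kappa+\gamma\xi+2\gamma'\eta)-\beta\eta^3(\kappa+2\gamma\xi+\gamma'\eta).$$
This quartic has an ordinary triple point with tangent cone $T=0$. On $T=0$ the right side equals $-\alpha\xi^3L$, so no line through the triple point is a component. Hence there is no other singular point.

Put $\delta=\epsilon^2$. The middle expression in \eqref{eq:Q} gives
$$Q=\kappa^3T+\kappa^2\epsilon^2L+(\text{terms of order at least four in }\xi,\eta,\epsilon).$$
We blow up $\xi=\eta=\epsilon=0$. The new central fiber consists of the normalization of the quartic and of the smooth cubic $\kappa T+\epsilon^2L=0$. In the chart $\eta=\xi\eta'$, $\epsilon=\xi\epsilon'$ we write $F=\xi^2\tilde F$ and $Q=\xi^3\tilde Q$. Then
$$q^Y=-\frac{\tilde F}{(\partial\tilde Q/\partial\eta')^2}\,\frac{d\xi^2}{\xi^2}.$$
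The two components meet at the three points $\xi=\epsilon'=0$, $\beta\eta'^3=\alpha$. There $\tilde F=\kappa\eta'$ and $\partial\tilde Q/\partial\eta'=-3\kappa^3\beta\eta'^2$. So these points are nodes, and by \eqref{eq:kab} the $2$-residue at each of them is
$$-\frac1{9\kappa^5\alpha\beta}=\frac19\cdot\frac1{\kappa^2y_0}.$$

It remains to locate the zeros and poles. On the affine part $\epsilon=1$ of the cubic, $q^Y$ is regular and vanishes where $\kappa\xi\eta=-1$ and $p_i\xi=r_i\eta$ for some $i$. These are six distinct points. Six more zeros lie on the other component and come from the simple roots of the $R_i$. The poles are the zeros of the quartic part of $Q$. Its coefficients have weight two, so they do not involve $a_3$. Changing $a_3$ moves $a$ into $U$, so the four poles are distinct by Lemma~\ref{le:smooth}.
\end{proof}

\begin{proof}[Proof along $\Delta_2=0$]
Put $e=x_2-x_3$, so that we may take $\delta=e^2$. On the divisor $e=0$ we put $\mu=x_2-x_1$ and $b=a_1x_2+a_3$. At a general point $\mu b\neq0$, and $C_a$ has a single node, at $(x,z)=(x_2,0)$. The square of the residue there is $1/(\mu b)$. So $C_a$ degenerates simply.

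For $Y_a$ we use the coordinates $m=u_1$ and $d=u_2-u_3$. We abbreviate $w=(3m+a_1)/2$ and $S=u_2u_3+\mu$. For $e=0$ we have
$$F=mS+b,\qquad v_1=-md,\qquad v_2=mu_2-S,\qquad v_3=S-mu_3,$$
and \eqref{eq:F} becomes
$$Q=d\,\bigl(\tfrac b4d^2-p(m)\bigr),\qquad p(m)=\mu m^3+bw^2+b\mu .$$
At a general point $p$ has simple roots. So $Y_a$ is the union of the line $d=0$ and a smooth cubic, and they meet in three nodes. On the line we have $F=m(m-w)^2+\mu m+b$ and $q^Y=-F\,dm^2/(4p^2)$. There one checks the identity
$$\tfrac19\,p'(m)^2+\mu bF=(\mu m+b)\,p(m).$$
Hence $F\neq0$ at the three nodes, and the $2$-residue at each of them is $1/(36\mu b)$.

Let $O$ be the point at infinity of the cubic component. Near $O$ the family is smooth, and $\zeta=m/d$ is a coordinate on the fibers. On the cubic we have $\partial Q/\partial u_2=bd^2$, and near $O$ we have $F\sim-md^2/4$ and $bd^2\sim4\mu m^3$. Hence
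$$q^Y\sim\frac{dm^2}{16\mu b\,m^2}\sim\frac1{4\mu b}\,\frac{d\zeta^2}{\zeta^2}.$$

Now let $e$ vary. Setting $u_1=0$ in \eqref{eq:F} shows that the coefficient of $d^4$ in $Q$ is $-e/16$. So the quartic part of $Q$, divided by $d^4$, is $-\mu\zeta^3-e/16+O(e\zeta)$. Moreover, for $e=0$ the curves $\Gamma_a$ and $Y_a$ meet transversally at $O$. Thus near $O$
$$q^Y=(\text{unit})\cdot\frac{\zeta+O(e)}{16\mu\zeta^3+e+O(e\zeta)}\,d\zeta^2 .$$
We put $e=\epsilon^3$ and blow up $\zeta=\epsilon=0$. On the new component, with coordinate $Z=\zeta/\epsilon$, the limit of $q^Y$ is a non-zero multiple of $Z\,dZ^2/(16\mu Z^3+1)$. It has one simple zero and three simple poles. The $2$-residue at the new node is $1/(4\mu b)$, nine times the value at the other nodes.

The fourth pole lies on the line $d=0$. For general $a_3$ all the $R_i$ have simple roots. By Lemma~\ref{le:R} the remaining eleven zeros are then distinct points of the affine plane.
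\end{proof}

\section{Periods and Euler characteristics}\label{sec:proof}

\paragraph{A rigidity statement.}
We call a family $(S_a,\omega_a)$ of abelian differentials over $U$ {\em admissible} if it has the following properties.
\begin{itemize}
\item[i)] The class $\Pi(a)=[\omega_a]$ lies in a symplectic local subsystem $\V\subset H^1(S_a,\C)$ of rank four, defined over $\Q$. The multivalued map $\Pi$ has rank four at a general point.
\item[ii)] We have $\Pi(\lambda\cdot a)=\lambda^{-5/2}\Pi(a)$ for $\lambda$ near $1$.
\item[iii)] The family degenerates simply along every component of $\C^4\setminus U$.
\end{itemize}
Both $C_a$ and $\widehat Y_a$ are admissible. For $C_a$, property i) holds with $\V$ the anti-invariant cohomology, which gives the period coordinates on $\cQ(3,-1^3)$. For $\widehat Y_a$ it follows from Theorem~\ref{thm:lam} and Proposition~\ref{prop:inj}. Property ii) is \eqref{eq:weight}, and iii) is Proposition~\ref{prop:deg}.

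\begin{prop}\label{prop:rigid}
For an admissible family, $\Pi$ is a local isomorphism and every endomorphism of $\V$ is a scalar. For two admissible families there is an isomorphism of local systems $M:\V\to\V'$ with $M\Pi=\Pi'$.
\end{prop}

\begin{proof}
{\em Step 1: the local form of the periods.} We work near a general point of $\C^4\setminus U$. Let $c_j$ be the vanishing cycles and $c_j^\vee$ their Poincar\'e duals. By the Picard--Lefschetz formula and the standard asymptotics of periods in a nodal family (see e.g.\ \cite[Chapter~III]{Fay}),
\begin{equation}\label{eq:nilp}
\Pi=\exp(N\log\delta)\,P,\qquad N\psi=\frac{\pm1}{2\pi i}\sum_jm_j\,\psi(c_j)\,c_j^\vee .
\end{equation}
Here $P$ is holomorphic in $(t,\epsilon)$, the $m_j$ are positive rational numbers, and $N^2=0$. The operator $N$ preserves $\V$. For $\epsilon=0$ the numbers $P(c_j)/2\pi i$ are the residues. By iii) it follows that $NP=r(t)\,\mathbf n$ on $\epsilon=0$, for a function $r$ and a constant vector $\mathbf n$.

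Put $D_0=\delta\,\partial/\partial\delta$ and $D_i=\partial/\partial t_i$ for $i=1,2,3$. Then $D_i\Pi=\exp(N\log\delta)P_i$, where
$$P_0=(D_0+N)P,\qquad P_i=D_iP\quad(i\geq1)$$
are holomorphic in $(t,\epsilon)$.

{\em Step 2: the Jacobian determinant.} Let $\Omega$ be the pullback under $\Pi$ of the symplectic volume form of $\V$. It is a non-zero holomorphic $4$-form on $U$ of weight $-10$. The function $\Omega(D_0,\dots,D_3)=\det(P_0,\dots,P_3)$ is bounded, so $\Omega$ has at most simple poles along $\C^4\setminus U$. By Hartogs' theorem,
$$\Omega=g\,\frac{da_1\wedge da_3\wedge da_4\wedge da_6}{\Delta_1\Delta_2}$$
with $g$ holomorphic on $\C^4$. The weight of $g$ is $-10+24-14=0$, so $g$ is a non-zero constant.

Hence $\Pi$ is a local isomorphism on $U$, and $P_0,\dots,P_3$ remain a basis on $\epsilon=0$. There we have
\begin{equation}\label{eq:bdry}
P_0=r\,\mathbf n,\qquad (D_0+N)P_0=NP_0=0,\qquad D_iP_0=NP_i=(D_ir)\,\mathbf n\quad(i\geq1).
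\end{equation}
In particular, $N$ has rank one on $\V$, with image $\C\mathbf n$.

{\em Step 3: the connections agree.} The isomorphism $d\Pi$ transports the flat connection of $\V$ to a connection $\nabla$ on the tangent bundle of $U$. It is invariant under $\C^*$ by ii). Its Christoffel symbols are defined by
$$D_iD_j\Pi=\sum_l\Gamma_{ij}^l\,D_l\Pi .$$
They are single-valued. By Steps 1 and 2 they are bounded, hence holomorphic in $(t,\delta)$. By \eqref{eq:bdry}, the symbols
\begin{equation}\label{eq:div}
\Gamma_{00}^l\quad(l\geq0)\qquad\text{and}\qquad\Gamma_{0i}^l=\Gamma_{i0}^l\quad(i,l\geq1)
\end{equation}
are divisible by $\delta$.

The difference $\Theta=\nabla-\nabla'$ is a tensor. We pull it back to $\sigma^{-1}(U)$. By Lemma~\ref{le:cover}, near a general point of the complement the map $\sigma$ has the form $(t,\tau)\mapsto(t,\delta=\tau^n)$ with $n\geq2$. In these coordinates a lower index $0$ contributes a factor $n\,d\tau/\tau$, and an upper index $0$ contributes $\frac1n\tau\,\partial/\partial\tau$. So only the components listed in \eqref{eq:div} could produce a pole, of order at most two. They are divisible by $\tau^2$.

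By Hartogs' theorem $\sigma^*\Theta$ is thus holomorphic on $\C^4$. It is invariant under scaling, so its coefficients in the linear coordinates $s_j$ are homogeneous of degree $-1$. Therefore $\Theta=0$. This says that $M=d\Pi'\circ(d\Pi)^{-1}$ is flat. Evaluating on the generator of the $\C^*$-action and using ii), we get $M\Pi=\Pi'$.

{\em Step 4: endomorphisms.} Let $A$ be an endomorphism of $\V$, viewed as a tensor on $U$. It commutes with $N$. Hence its matrix in the frame $(D_i)$ equals its matrix in the basis $(P_i)$, and is holomorphic in $(t,\delta)$. Since $A$ preserves $\C\mathbf n$, the entries $A_0^l$ with $l\geq1$ are divisible by $\delta$. As in Step 3, $\sigma^*A$ extends to $\C^4$. Its coefficients have degree zero, so they are constant. It commutes with the irreducible group $W(D_4)$, so it is a scalar.
\end{proof}

\paragraph{Proofs of the theorems in the introduction.}

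\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We apply Proposition~\ref{prop:rigid} to $C_a$ and $\widehat Y_a$, and use primes for the latter.

We first show that $M$ is rational. The space $\mathrm{Hom}(\V,\V')$ is one-dimensional and defined over $\Q$. So $M=\lambda M_0$ with $M_0$ rational and $\lambda\in\C^*$. Let $c$ and $c'$ be vanishing cycles of the two families along $\Delta_1=0$, viewed as non-zero rational linear forms on $\V$ and $\V'$. If $N\psi=0$, then pairing \eqref{eq:nilp} with $\bar\psi$ gives $\sum m_j|\psi(c_j)|^2=0$. As $N$ has rank one, it follows that $\ker c=\ker N$. Likewise $\ker c'=\ker N'$.

Since $MN=N'M$, the form $c'\circ M$ is a multiple of $c$. We evaluate on $\Pi$ and let $\delta\to0$. Proposition~\ref{prop:deg} gives $c'\circ M=\pm\frac13c$. Hence $\lambda\in\Q$.

The tangent spaces of $\cN$ are defined over $\Q$ and project isomorphically to $\V'$. So $\Phi$ is given in period coordinates by a rational linear map. Such a map commutes with the action on real and imaginary parts. For $q\in\cQ(3,-1^3)$, the set of $g\in\GL$ with $\Phi(gq)=g\Phi(q)$ is therefore open. It is also closed and contains the identity, so it is all of $\GL$.

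It remains to prove surjectivity. Let $\nu:\cN^\nu\to\cN$ be the normalization. By Proposition~\ref{prop:inj}, $\Phi$ lifts to an injective holomorphic map $\tilde\Phi:U/\mu_5\to\cN^\nu$ between normal spaces of the same dimension. Such a map is an open embedding. The complement $Z$ of its image is closed and invariant. As $\nu$ is finite and generically injective, $\nu(Z)$ is a proper closed invariant subset of $\cN$. By $(*)$, the set $Z$ lies in a subvariety of codimension two.

The variety $U/\mu_5$ is affine. By Hartogs' theorem the inverse of $\tilde\Phi$ thus extends to a holomorphic map $\Psi:\cN^\nu\to U/\mu_5$. By continuity $\tilde\Phi\circ\Psi$ is the identity, so $Z$ is empty. Hence $\Phi$ is proper and bijective. It is an immersion in period coordinates and preserves automorphism groups, so it is an isomorphism of orbifolds.
\end{proof}

Along $\Delta_2=0$ the proof did not compare the residues of one family with those of the other. This gives a check. Theorem~\ref{thm:iso} predicts that their ratios are rational constants, and the values found in Section~\ref{sec:deg} are indeed $\pm\frac16$ and $\pm\frac12$.

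\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:iso}, $\Phi$ induces a bijection between the closed orbits in $\cQ(3,-1^3)$ and those in $\cN$, and corresponding points have the same stabilizer. So $K_D$ and $W_D(4)$ are isomorphic as hyperbolic orbifolds. The theorem now follows from the results of \cite{McM06,LN,Moe} recalled in Section~\ref{sec:back}.
\end{proof}

\begin{example}{\rm
The curve $K_8$ has Euler characteristic $-5/12$ and is uniformized by $\Delta(3,4,\infty)$. The curve $K_{12}$ has Euler characteristic $-5/6$ and is uniformized by $\Delta(6,\infty,\infty)$. The curve $K_{20}$ has Euler characteristic $-5/2$. It is a sphere with four cusps and one orbifold point of order two. See \cite{McM06,TZ} for the corresponding Prym curves.}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Consider the points of $\cN$ for which $(\widehat Y,\omega)$ is pulled back from a curve of genus between $2$ and $12$. The degree of such a covering is bounded, so these points form a constructible invariant set. By Theorem~\ref{thm:lam} its complement is dense. Its closure is therefore a proper subset of $\cN$, and by $(*)$ it consists of finitely many orbits.

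The periods of a non-arithmetic Prym eigenform span a $\Q$-vector space of dimension four. Since $M$ is rational, the same holds for the corresponding form on $\widehat Y$. So this form is not pulled back from a torus either. Outside finitely many orbits it is thus primitive. The Prym form itself is primitive by \cite{McM06}.

A primitive form has no non-trivial translation automorphism. The involution with $\omega\mapsto-\omega$ is then unique, so the form has the same Veech group as its quotient quadratic differential. The claim follows from Theorem~\ref{thm:iso}.
\end{proof}

\section{Further consequences and a question}

The map from $K_D$ to a Hilbert modular surface in Theorem~\ref{thm:class} was defined through genus three. It has an intrinsic meaning in genus $13$.

\begin{prop}
The abelian surface in $\mathrm{Jac}(\widehat Y_a)$ defined by the tangent space of $\cN$ is isogenous to the Prym variety of $C_a\to E_a$. The isogeny identifies the two differentials up to a rational factor.
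\end{prop}

\begin{proof}
Both $\V$ and $\V'$ are polarized variations of Hodge structures of weight one over the quasi-projective variety $U$. By the theorem of the fixed part \cite{Sch}, $\mathrm{Hom}(\V,\V')$ is a Hodge structure of weight zero. It is spanned by the rational element $M$, so $M$ has type $(0,0)$.
\end{proof}

The equation \eqref{eq:E} is the versal deformation of Arnold's boundary singularity $F_4$, and $U$ is the space of regular orbits of $W(F_4)$ \cite{Arn}. This space is aspherical \cite{Del}, so by Theorem~\ref{thm:iso} the corona locus is an orbifold $K(\pi,1)$. The group $W(F_4)$ thus plays two roles. In \cite{Lam} it is the monodromy group of a map from each single curve $\widehat Y_a$ to $\mathbb P^1$, and here it describes the moduli space of all of them.

\begin{problem}
Are any two of the other known primitive orbit closures of dimension four and rank two isomorphic as $\GL$-spaces, perhaps after passing to finite covers?
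\end{problem}

\end{document}
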